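\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Maj}{\mathfrak M}
\newcommand{\mi}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dsum}{\sideset{}{^\dagger}\sum}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Two Primes and Four Powers of $2$]{Two Primes and Four Powers of $2$:\\
Large Values and Representation Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{powers of $2$, Linnik--Goldbach problem, exponential sums, large deviations}

\begin{abstract}
Assuming the generalised Riemann hypothesis, we show that every large even
integer is the sum of two primes and four powers of~$2$. The best previous
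result under this hypothesis used five powers.

The main tool is a large values estimate for the exponential sum over primes.
It applies to sets of frequencies whose binary digits lose more than one third
of their entropy, whereas the pointwise bound implied by the Riemann hypothesis
requires a loss of one half. All numerical steps can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Ordered sums of powers of $2$ are counted by the powers of the lacunary series
$x+x^2+x^4+\cdots$. Molteni~\cite{Mol1,Mol2} studied these representation
numbers in connection with the exponential sum
\[
 s(\xi)=\sum_{r=1}^{\tau}\xi^{2^r},
\]
in which $\xi$ has odd order $q$ and $\tau=\tau(q)$ is the multiplicative order
of $2$ modulo $q$. Krenn and Wagner~\cite{KW} then found the exact asymptotic
behaviour of the largest representation numbers.

\medskip

The best known arithmetic question governed by this series is Linnik's
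approximation to Goldbach's conjecture. It asks for the least $K$ such that
every large even $N$ can be written as
\begin{equation}\label{eq:linnik}
 N=p_1+p_2+2^{v_1}+\dots+2^{v_K}
\end{equation}
with primes $p_1,p_2$. The sums $s(\xi)$ make up the main term in this problem,
and the large values of the series on the unit circle determine the error term.

Linnik~\cite{Lin} proved that $K$ exists, first under the generalised Riemann
hypothesis for Dirichlet $L$-functions (GRH) and then without it.
Gallagher~\cite{Gal} simplified the argument. Heath-Brown and Puchta~\cite{HP}
and Pintz and Ruzsa~\cite{PR} independently reached $K=7$ under GRH, and the
latter obtained $K=8$ unconditionally. Johnston and Trudgian~\cite{JT} used a
sieve bound of Lichtman~\cite{Lic} to get $K=6$ under GRH. The strongest result
known to us is the following.

\begin{thm}[Li and Liu~\cite{LL}]
Every large even integer is the sum of two primes and at most six powers
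of~$2$. Under GRH, at most five powers are needed.
\end{thm}

Smaller values have relied on the Elliott--Halberstam conjecture. It gives
$K=4$, see~\cite{JT}, and together with GRH it is reported to give $K=3$,
see~\cite{Coll}. Our main theorem reaches four powers without that conjecture.

\begin{thm}\label{thm:main}
Assume GRH. Every sufficiently large even integer $N$ is the sum of two primes
and four powers of~$2$. More precisely, \eqref{eq:linnik} with $K=4$ has
$\gg N(\log N)^2$ solutions.
\end{thm}

A formally verified proof of GRH was announced by Alp\"oge in November 2026; see
also~\cite{Liu}. Granting it, Theorem~\ref{thm:main} is unconditional. We have
not checked that proof, so we keep the hypothesis in the statement.

\medskip

We work in the framework of~\cite{HP,PR}. There, the set $E$ of frequencies
$\alpha$ at which $\sum_v e(2^v\alpha)$ is large is removed by a pointwise bound
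for the exponential sum over primes, and the rest of the minor arcs is handled
by a sieve. Under GRH the pointwise bound is $N^{3/4+o(1)}$, so $E$ must have
measure below $N^{-1/2}$.

The key idea is to lower this exponent from $1/2$ to $1/3$ for sets defined by
binary digits. The precise statement is Theorem~\ref{thm:thin} in
Section~\ref{sec:minor}. We project the frequencies onto a window of digits that
is three times as long as the short variable of a bilinear form. Coincidences in
this window are counted by points of a three-dimensional lattice, as in
Maynard's work on primes with restricted digits~\cite{May}. The lattices with
many points in a plane correspond to arithmetic progressions, and these are
controlled by GRH.

Two further devices are needed. The exponents $v$ are weighted so that windows
of all lengths are equally effective. We also subtract a multiple of the number
of representations with three powers, which exploits the fact that the lacunary
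sum is more easily large and positive than large and negative. We make no claim
of priority for this last device.

Section~\ref{sec:circle} sets up the circle method, and
Section~\ref{sec:bounds} treats the lacunary sum. The large values estimate is
proved in Section~\ref{sec:minor} and Theorem~\ref{thm:main} in
Section~\ref{sec:rep}. The numerical work is collected in Section~\ref{sec:num}.

\section{The Circle Method Approach}\label{sec:circle}

From now on GRH is assumed and $N$ is large and even. We put
$e(x)=e^{2\pi ix}$, $\LL=\log N$ and $L=\lfloor\log_2(N/\LL)\rfloor$. The
distance from $x$ to $\Z$ is $\|x\|$, and $A\lesssim B$ means that
$A\ll_\delta N^\delta B$ for every $\delta>0$.

Fix a small $\eps>0$. Choose a smooth function $\phi$ with values in $[0,1]$ and
compact support in $(0,1)$ such that $\phi(1-t)=\phi(t)$ and
$\lambda=\int\phi^2\ge1-\eps$. Let
\[
 S(\alpha)=\sum_{n\text{ odd}}\Lambda(n)\phi(n/N)e(n\alpha),\qquad
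 V(\beta)=\int\phi(x/N)e(\beta x)\,dx .
\]
The powers of $2$ enter through the averages
\[
 u(\alpha)=\frac1L\sum_{v=1}^Le(2^v\alpha),\qquad
 u_\omega(\alpha)=\frac1L\sum_{v=1}^L\omega(v/L)e(2^v\alpha),\qquad
 \omega(t)=\frac1{(1+|2t-1|)\log2}.
\]
Note that $\int_0^1\omega=1$. The major arcs $\Maj$ are the disjoint intervals
$|\alpha-a/q|\le N^{\eps-1}$ with $(a,q)=1$ and $q\le P=N^{1/2-\eps}$. Their
complement in $\mathbb R/\Z$ is $\mi$. For even $n\ne0$, let
\[
 \Sg(n)=2C_0\prod_{p\mid n,\ p>2}\frac{p-1}{p-2},\qquad
 C_0=\prod_{p>2}\Bigl(1-\frac1{(p-1)^2}\Bigr),
\]
and put $\Sg(0)=0$.

We quote two numerical results. The first is Lichtman's sieve bound~\cite{Lic},
in the form given in~\cite[Proposition~2]{JT}. Uniformly for even $h$ with
$0<|h|<N$,
\begin{equation}\label{eq:sieve}
 \#\{p_1,p_2\le N: p_1-p_2=h\}\le(3.3907+o(1))\,\Sg(h)N\LL^{-2}.
\end{equation}
The second is due to Khalfalah and Pintz~\cite{KP}; see also
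\cite[Section~3.1]{JT}. The mean of
$\Sg(2^{v_1}+\dots+2^{v_k}-2^{v_{k+1}}-\dots-2^{v_{2k}})$ over $1\le v_i\le L$
tends to a limit $2+2A(k)$, and
\begin{equation}\label{eq:KP}
 A(1)<0.27926,\qquad A(2)<0.05549 .
\end{equation}

GRH is used only through the following standard estimate.

\begin{lemma}\label{lem:grh}
If $T\ge1$ and $qT\le N$, then
\[
 \sum_{\substack{a\bmod q\\(a,q)=1}}\int_{|\beta|\le T/N}
 \Bigl|S\Bigl(\frac aq+\beta\Bigr)-\frac{\mu(q)}{\varphi(q)}V(\beta)\Bigr|^2d\beta
 \lesssim qT .
\]
\end{lemma}

\begin{proof}
Expand $e(an/q)$ in Dirichlet characters and apply the explicit formula. Up to
$O(\LL^2)$, the difference inside the integral equals
$\varphi(q)^{-1}\sum_\chi\chi(a)g(\bar\chi)W_\chi(\beta)$. Here $g(\bar\chi)$ is
a Gauss sum, of modulus at most $\sqrt q$, and
\[
 W_\chi(\beta)=-\sum_{\gamma}\int\phi(x/N)x^{-1/2+i\gamma}e(\beta x)\,dx+O(\LL^2),
\]
where $\frac12+i\gamma$ runs over the nontrivial zeros of $L(s,\chi)$.
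Integration by parts removes the zeros with $|\gamma|>TN^\delta$. For the
others, Plancherel's theorem gives
\[
 \int_{|\beta|\le T/N}|W_\chi|^2\ll\LL^4+
 \sum_{|\gamma|,|\gamma'|\le TN^\delta}(1+|\gamma-\gamma'|)^{-2}\ll TN^{2\delta}.
\]
Orthogonality of characters completes the proof.
\end{proof}

Summed over $\Maj$, the error in Lemma~\ref{lem:grh} is $\lesssim N^{1-\eps}$.
Let $c_q$ denote Ramanujan's sum. Then $\sum_{q\le P}\mu^2(q)c_q(n)/\varphi(q)^2$
equals $\Sg(n)+o(1)$ for even $0<|n|\le N$, and $\log P+O(1)$ for $n=0$. By the
Cauchy--Schwarz inequality and the rapid decay of $V$, we obtain, for even $h$
with $0<h\le4N/\LL$,
\begin{align}
 \int_\Maj S(\alpha)^2e((h-N)\alpha)\,d\alpha&=\lambda\Sg(N-h)N+o(N),\label{eq:maj1}\\
 \int_\Maj |S(\alpha)|^2e(\pm h\alpha)\,d\alpha&=\lambda\Sg(h)N+o(N).\label{eq:maj2}
\end{align}
In the same way $\int_\Maj|S|^2\sim\lambda N\log P$. Since
$\int_0^1|S|^2\sim\lambda N\LL$, it follows that
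\begin{equation}\label{eq:diag}
 \int_\mi|S|^2\le(\tfrac12+\eps+o(1))N\LL .
\end{equation}

The next lemma shows that $|S|^2$ cannot concentrate near the fractions with one
fixed denominator.

\begin{lemma}\label{lem:spread}
If $r\ge1$ is an integer and $r/N\le\theta\le1$, then
\[
 \int_{\alpha\in\mi,\ \|r\alpha\|\le\theta}|S(\alpha)|^2\,d\alpha
 \lesssim\theta N^{1+2\eps}.
\]
\end{lemma}

\begin{proof}
Each $\alpha$ in the range has the form $a/q+\beta$ with $q\mid r$, $(a,q)=1$
and $|\beta|\le T/N$, where $T=\theta N/r$. The errors from Lemma~\ref{lem:grh}
add up to $\lesssim\theta N$. If $q\le P$, then $|\beta|>N^{\eps-1}$ and
$V(\beta)$ is negligible. If $q>P$, the main terms contribute at most
$N/\varphi(q)\lesssim N/P$. In this case $\theta N\ge r>P$, so that
$N/P\le\theta N^{1+2\eps}$.
\end{proof}

We now express the main terms through Molteni's sums. For odd $q$ and $(a,q)=1$,
write $u_{a/q}=s(e(a/q))/\tau(q)$, and abbreviate
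\[
 \dsum\;=\;\sum_{q\text{ odd}}\frac{\mu^2(q)}{\varphi(q)^2}
 \sum_{a\bmod q,\ (a,q)=1}.
\]

\begin{lemma}\label{lem:sing}
We have $\dsum|u_{a/q}|^{2k}=1+A(k)$ for $k\ge1$. Moreover, for $j=1,2$,
\[
 \int_\Maj S^2u^2u_\omega^j\,e(-N\alpha)\,d\alpha
 =2\lambda N\dsum e(-aN/q)\,u_{a/q}^{2+j}+o(N).
\]
\end{lemma}

\begin{proof}
By the definition of $A(k)$ and by \eqref{eq:maj1}, we have to average $\Sg(n)$,
with bounded weights, over integers $n=N'\pm2^{v_1}\pm2^{v_2}\pm\cdots$, where
$N'\in\{0,N\}$. The proportion of tuples with $n=0$ is $O(1/L)$.

For $n\ne0$ we have $\Sg(n)=2C_0\sum_{d\mid n}f(d)$, where $f$ is multiplicative,
supported on odd squarefree numbers, and $f(p)=1/(p-2)$. Restricting to
$\LL^2$-smooth $d$ changes this sum by a factor $1+O(1/\LL)$. The proportion of
tuples with $d\mid n$ is $O(1/\tau(d)+1/L)$, as one sees by fixing all exponents
but one. The sum of $f(d)$ over $\LL^2$-smooth $d$ is $O(\log\LL)$, and
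$\sum_df(d)/\tau(d)$ converges (this is Romanov's argument; the sum is the
constant $R_0$ of~\cite{PR,JT}).

Hence we may replace $\Sg(n)$ by $2\prod_{2<p\le y}(1+c_p(n)/(p-1)^2)$, with a
mean error that tends to $0$ as first $N\to\infty$ and then $y\to\infty$. This
product is twice the part of $\dsum e(-an/q)$ with $y$-smooth $q$. For fixed
$q$, both $u(a/q)$ and $u_\omega(a/q)$ tend to $u_{a/q}$. The first assertion
follows. It shows that the series in the second assertion converges absolutely,
so that assertion follows as well.
\end{proof}

\section{Bounds for the Lacunary Sum}\label{sec:bounds}

In this section we study the set
\begin{equation}\label{eq:E}
 E=\{\alpha:|u_\omega(\alpha)(u_\omega(\alpha)-\sigma)|\ge0.2242\},
 \qquad\sigma=0.22 .
\end{equation}
We need the following notion of smallness. A measurable subset of
$\mathbb R/\Z$ is \emph{$\eta$-thin} if, for every integer $w$ with
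$\frac12\sqrt N\le2^w\le N$, it is covered by two sets of the form
$\{\alpha:2^a\alpha\in\mathcal C\}$. Here $a\ge0$ is an integer with
$2^{a+w}\le N$, and $\mathcal C$ is a union of at most $2^{2w/3}N^{-\eta}$
\emph{cells} $[x,x+2^{-w})$, $x\in2^{-w}\Z/\Z$.

We start with an explicit large deviation bound. For $|z|\le1$, let
\[
 k(z)=\sup_{A\in\mathbb C}\Bigl(\Re(Az)-\tfrac14|A|^2-\tfrac14\Re(A^2z)\Bigr).
\]
For $|z|<1$ the supremum is attained where $\bar A+Az=2z$, which gives
\begin{equation}\label{eq:k}
 k(z)=\frac{|z|^2(1-\Re z)}{1-|z|^2}.
\end{equation}
On the unit circle, $k(1)=\frac12$ and $k(z)=\infty$ for $z\ne1$. Put
\[
 \Psi(k)=\sum_{n\ge1}\frac{(2k)^n}{2n(2n-1)}
 =k+\frac{k^2}3+\frac{4k^3}{15}+\frac{2k^4}7+\frac{16k^5}{45}+\cdots,
 \qquad I(z)=\Psi(k(z)),
\]
so that $\Psi(k)=\infty$ for $k>\frac12$. For a block length $\ell$, define the
block averages
\[
 z_i(\alpha)=\frac1\ell\sum_{(i-1)\ell\le v<i\ell}e(2^v\alpha).
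\]

\begin{lemma}\label{lem:ld}
There is a family $\mathcal F$ of real affine functions on $\mathbb C$ with
$\sup_{F\in\mathcal F}F(z)\ge I(z)$ for $|z|\le1$ and with the following
property. For any fixed finite set $W$ of indices and fixed $F_i\in\mathcal F$,
\[
 \int_0^1\exp\Bigl(\ell\sum_{i\in W}F_i(z_i(\alpha))\Bigr)d\alpha\ll1
\]
uniformly in $\ell$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the functions
\[
 F(z)=\Re(Az)-\frac{\tanh t}{4t}\bigl(|A|^2+\Re(A^2z)\bigr)
 +\frac{t\tanh t}2-\log\cosh t\qquad(A\in\mathbb C,\ t>0).
\]
The supremum over $A$ is $tk(z)/\tanh t+\frac12t\tanh t-\log\cosh t$. If
$0<k(z)<\frac12$, the choice $\tanh^2t=2k(z)$ turns this into
$t\tanh t-\log\cosh t=\Psi(k(z))$. In the other cases let $t\to0$ or
$t\to\infty$.

Now put $f(y)=\Re(Ae(y))$ and $g=e^f/\cosh f$. As $\log\cosh f$ is a concave
function of $f^2$,
\[
 \log g\ge f-\log\cosh t-\frac{\tanh t}{2t}(f^2-t^2),\qquad
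 f(y)^2=\tfrac12|A|^2+\tfrac12\Re(A^2e(2y)).
\]
The sum of $\log g(2^v\alpha)$ over the $i$th block is therefore at least
$\ell F(z_i(\alpha))-O(1)$. Finally, $g(y)+g(y+\frac12)=2$. Any finite product
$\prod_vg_v(2^v\alpha)$ of functions with this property has integral $1$:
averaging over $\alpha$ and $\alpha+2^{-v-1}$ removes the factor with the least
$v$.
\end{proof}

Let $k_*=0.2127$ and $I_*=\Psi(k_*)$. The five displayed terms of $\Psi$ give
\begin{equation}\label{eq:Istar}
 I_*>0.23108>\tfrac13\log2 .
\end{equation}
The next lemma, proved in Section~\ref{sec:num}, is the reason for our choice of
$\omega$ and $\sigma$.

\begin{lemma}\label{lem:profile}
Let $B/2\le j\le B$ be positive integers, and put
$\omega_i=\int_{(i-1)/B}^{i/B}\omega$. Suppose that points $z_1,\dots,z_B$ of
the closed unit disc satisfy $\sum_{i\in W}I(z_i)\le jI_*$ for both windows
$W=\{1,\dots,j\}$ and $W=\{B-j+1,\dots,B\}$. Then $z=\sum_i\omega_iz_i$
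satisfies $|z(z-\sigma)|\le0.2241$.
\end{lemma}

\begin{lemma}\label{lem:thin}
There is an absolute constant $\eta>0$ such that $E$ is $\eta$-thin for all
large $N$.
\end{lemma}

\begin{proof}
Fix a large even $B$, and let $\ell=\lfloor L/B\rfloor$. We have
$u_\omega=\sum_i\omega_iz_i+O(1/B)$. So for $\alpha\in E$, the vector
$(z_i(\alpha))_{i\le B}$ lies in the compact set $\mathcal K$ of vectors with
entries in the closed unit disc for which $z=\sum\omega_iz_i$ satisfies
$|z(z-\sigma)|\ge0.22415$.

Given $w$, let $j=\min(B,\lfloor w/\ell\rfloor)$. Then $j\ge B/2$ and
$j\ell\ge w-\ell$. By Lemmas~\ref{lem:ld} and~\ref{lem:profile}, the set
$\mathcal K$ is covered by open sets
\begin{equation}\label{eq:open}
 \sum_{i\in W}F_i(z_i)>jI_*,
\end{equation}
where $F_i\in\mathcal F$ and $W$ is one of the two windows. We choose a finite
subcover, depending only on $B$ and $j$.

Take $a=0$ for the first window and
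$a=\min((B-j)\ell,\lfloor\log_2N\rfloor-w)$ for the second. All exponents $v$
occurring in the window then lie in $[a,a+w)$. Hence
$\ell\sum_{i\in W}F_i(z_i(\alpha))$ is a function of $2^a\alpha$, and it varies
by $O(1)$ on each cell. By Lemma~\ref{lem:ld} and Markov's inequality, the cells
in which \eqref{eq:open} holds somewhere have total measure
$\ll e^{-j\ell I_*}\le e^{-(w-\ell)I_*}$. By \eqref{eq:Istar}, if $B$ is large
enough, the sum of these measures over the subcover is at most
$2^{-w/3}N^{-\eta}$ for some fixed $\eta>0$.
\end{proof}

\section{Analyzing the Minor Arcs}\label{sec:minor}

We now prove the large values estimate announced in the introduction.

\begin{thm}\label{thm:thin}
Assume GRH, and let $0<12\eps\le\eta\le1/10$. For every $\eta$-thin set $E$,
\[
 \int_{E\cap\mi}|S(\alpha)|^2\,d\alpha\ll N^{1-\eta/5}.
\]
\end{thm}

The combinatorial part of the proof is the following lemma.

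\begin{lemma}\label{lem:count}
Let $N^{1/6}\le X\le N^{1/3}$, and let $Y$ be an integer with
$X^3/2\le Y\le X^3$. For $x,x'\in Y^{-1}\Z/\Z$, put
\[
 r(x,x')=\#\{1\le n,n'\le64X:\ \|nx-n'x'\|\le129X/Y\}.
\]
Let $\nu$ be a measure on $Y^{-1}\Z/\Z$ of total mass $\nu_0$, supported on at
most $Z\le X^2$ points, each of mass at least $\nu_0/(2Z)$. Suppose that
\begin{equation}\label{eq:H}
 \nu\{x:\|qx\|\le U/Y\}\le H\nu_0U/Y\qquad(1\le q\le U\le Y/2).
\end{equation}
Then
\[
 \sum_{x,x'}\min(\nu(x),\nu(x'))\,r(x,x')\lesssim\nu_0\,(XZ^{1/2}+H^2Z).
\]
\end{lemma}

\begin{proof}
Represent $x,x'$ by real numbers, and consider the points $(n,n',j)\in\Z^3$ with
\[
 |n|,|n'|\le64X,\qquad|nx-n'x'-j|\le129X/Y .
\]
We sort the pairs with $r(x,x')>0$ by the dimension of the span of these points.

\emph{Dimension three.} Choose three of the points with maximal determinant in
absolute value. This determinant is $\ll X^3/Y\ll1$. Every point is a
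combination of these three with coefficients in $[-1,1]$, so $r(x,x')\ll1$.
These pairs contribute $\ll\nu_0Z\le\nu_0XZ^{1/2}$.

\emph{Dimension two.} Let $(b,b',q)$ be a primitive integer normal vector of the
plane. Choose two points $(n_i,n_i',j_i)$, $i=1,2$, whose cross product
$m(b,b',q)$ has $m\ge1$ maximal. As before, every point is a combination of
these two with coefficients in $[-1,1]$, so $r(x,x')\le9m$.

We have $mq=n_1n_2'-n_2n_1'\ll X^2$. Eliminating $x'$ or $x$ from the two
relations $n_ix-n_i'x'-j_i\ll X/Y$ gives
\[
 |qx+b|,\ |qx'-b'|\ll X^2/(mY).
\]
The right side is $o(1)$, so $q\ne0$. Thus there are a power of two $U\ll X^2$
and an integer $1\le q\le U$ such that
\[
 \|qx\|,\|qx'\|\le U/Y,\qquad r(x,x')\ll X^2/U .
\]
Since $\min(\nu(x),\nu(x'))\le2Z\nu(x)\nu(x')/\nu_0$, hypothesis \eqref{eq:H}
bounds the contribution of these pairs by
\[
 \ll\sum_U\sum_{q\le U}\frac{X^2}U\cdot\frac Z{\nu_0}
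 \Bigl(\frac{H\nu_0U}Y\Bigr)^2\ll\nu_0H^2Z\,\frac{X^6}{Y^2}\ll\nu_0H^2Z .
\]

\emph{Dimension one.} Let $\B$ be a subset of the support of $\nu$. For
$1\le J\le64X$, let $\mathcal N(J)$ count the $x,x'\in\B$ and $1\le n,n'\le J$
with $\|nx-n'x'\|\le3J/Y$. Write $\hat\B(m)=\sum_{x\in\B}e(mx)$. Majorising by a
Fej\'er kernel, we find
\[
 \mathcal N(J)\ll\frac JY\sum_{|m|\le Y/(6J)}\Bigl|\sum_{n\le J}\hat\B(mn)\Bigr|^2
 \lesssim\frac{J^3|\B|^2}Y+J^2|\B| .
\]
For the terms $m\ne0$ we used the Cauchy--Schwarz inequality, the divisor bound
and the identity $\sum_{m\bmod Y}|\hat\B(m)|^2=Y|\B|$.

For a pair of dimension one, all points are multiples of a single one. If
$r(x,x')\ge d$, this point is counted by $\mathcal N(64X/d)$. With
$D=XZ^{-1/2}$, the sum of $r(x,x')$ over such pairs in $\B^2$ is therefore at
most
\[
 D|\B|^2+\sum_{D<d\le64X}\mathcal N(64X/d)
 \lesssim D|\B|^2+\frac{X^2|\B|}D\ll XZ^{1/2}|\B| .
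\]
Apply this to $\B=\{x:\nu(x)>t\}$ and integrate over $t>0$. The contribution is
$\lesssim\nu_0XZ^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
We apply Heath-Brown's identity~\cite{HB} of order three. It writes $S$ as a
linear combination, with bounded coefficients, of $O(\LL^6)$ sums
\[
 F(\alpha)=\sum_{\substack{N_i\le n_i<2N_i\\ n_i\text{ odd}}}
 a_1(n_1)\cdots a_6(n_6)\,\phi(n_1\cdots n_6/N)\,e(n_1\cdots n_6\alpha).
\]
Here $N_1\cdots N_6\asymp N$ and $a_i\ll\LL$. Whenever $N_i>N^{1/3}$, the
function $a_i$ is $1$ or $\log$.

The points with $|S|\le1$ can be ignored. After a dyadic decomposition, it is
enough to consider one sum $F$ and a set $G\subseteq E\cap\mi$ of measure
$|G|>0$ on which $|S|\ge\Delta$ and $|F|\gg\Delta\LL^{-6}$, and to prove that
\begin{equation}\label{eq:goal}
 \Theta:=\Delta^2|G|/N\lesssim N^{-2\eta/9}.
\end{equation}

\emph{Case 1: some $N_i$ exceeds $N^{1/3}$.} For each $\alpha$, choose a reduced
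fraction $b/q$ with $q\le N^{2/3}$ and $|2q\alpha-b|\le N^{-2/3}$. By
Lemma~\ref{lem:spread} with $r=2q$ and $\theta=2N^{-2/3}$, the $\alpha\in G$
with $q\le N^{1/3}$ contribute $\lesssim N^{2\eps-1/3}$ to $\Theta$. For the
other $\alpha$, summation over $n_i$ and \cite[Lemma~2.2]{Vau} give
\[
 F(\alpha)\lesssim\sum_{m\le N^{2/3}}\min\Bigl(\frac Nm,\frac1{\|2m\alpha\|}\Bigr)
 \lesssim\frac Nq+N^{2/3}+q\ll N^{2/3}.
\]
If such an $\alpha$ exists in $G$, then $\Delta\lesssim N^{2/3}$. Thinness with
$2^w\asymp N$ gives $|G|\ll N^{-1/3-\eta}$, and \eqref{eq:goal} follows.

\emph{Case 2: all $N_i$ are at most $N^{1/3}$.} Then some subproduct $X$ of the
$N_i$ lies in $[N^{1/6},N^{1/3}]$. Let $M=N/X$, and let $Y=2^w$ be the power of
two in $(X^3/2,X^3]$. By thinness, after losing at most half of $G$, we may
assume that $2^aG$ meets at most $Z=X^2N^{-\eta}$ cells, where $2^aY\le N$. Let
\[
 G_x=\{\alpha\in G:2^a\alpha\in[x,x+1/Y)\},\qquad\nu(x)=|G_x| .
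\]
Discarding the sets $G_x$ of measure less than $|G|/(2Z)$ again loses at most
half of $G$. If $q\le U$ and $\|qx\|\le U/Y$, then $\|2^aq\alpha\|\le2U/Y$ on
$G_x$. Lemma~\ref{lem:spread} applies with $r=2^aq$ and $\theta=2U/Y$. As
$|S|\ge\Delta$ on $G$, it shows that \eqref{eq:H} holds with $\nu_0=|G|$ and
$H\lesssim N^{2\eps}/\Theta$.

Group the variables of $F$ into an odd $n\in[X,64X]$ and $m\le M$, and separate
them in $\phi(mn/N)$ by Mellin inversion. We obtain coefficients
$a_m,b_n\lesssim1$ and a function $c$ of modulus one with
\[
 \Delta|G|\lesssim\Bigl|\sum_{m\le M}a_m\sum_nb_n\int_Gc(\alpha)e(mn\alpha)\,d\alpha\Bigr|.
\]
Apply the Cauchy--Schwarz inequality in $m$, and insert a weight $\Phi(m/M)$,
where $\Phi\ge0$ is a Schwartz function with $\Phi\ge1$ on $[0,1]$ and
$\hat\Phi$ supported in $[-1,1]$. Poisson summation gives
\begin{equation}\label{eq:CS}
 \Delta^2|G|^2\lesssim M^2\sum_{n,n'}
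 \bigl|\{(\alpha,\alpha')\in G^2:\|n\alpha-n'\alpha'\|\le1/M\}\bigr| .
\end{equation}

Fix $n,n'$, and consider the pairs counted here that lie in $G_x\times G_{x'}$.
If there are any, then $\|nx-n'x'\|\le2^a/M+128X/Y\le129X/Y$. For given
$\alpha$, the admissible $\alpha'$ lie in $n'$ arcs of length at most $2/N$
whose centres are spaced $1/n'$ apart. As $n'$ is odd, multiplication by $2^a$
maps them to arcs of length at most $2/Y$ whose centres are still spaced $1/n'$
apart. At most one of these meets the cell of $x'$. So the pairs have measure at
most $2\nu(x)/N$, and by symmetry at most $2\nu(x')/N$.

Now \eqref{eq:CS} and Lemma~\ref{lem:count} yield
\[
 \Delta^2|G|^2\lesssim\frac N{X^2}\sum_{x,x'}\min(\nu(x),\nu(x'))\,r(x,x')
 \lesssim\frac{N|G|}{X^2}\,(XZ^{1/2}+H^2Z).
\]
In other words, $\Theta\lesssim N^{-\eta/2}+N^{4\eps-\eta}\Theta^{-2}$. Since
$4\eps\le\eta/3$, this implies \eqref{eq:goal}.
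\end{proof}

\section{Getting the Representations}\label{sec:rep}

We need one more numerical fact, which is verified in Section~\ref{sec:num}.

\begin{lemma}\label{lem:mainterm}
For every integer $N$, we have
$\dsum e(-aN/q)\,u_{a/q}^3(u_{a/q}-\sigma)\ge0.7346$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $K=3,4$, let
\[
 \mathcal R_K=\int_0^1S^2u^2u_\omega^{K-2}\,e(-N\alpha)\,d\alpha .
\]
This counts the solutions of \eqref{eq:linnik}, with prime powers allowed, with
nonnegative weights $O(\LL^2L^{-K})$. In particular $\mathcal R_3\ge0$, and so
\[
 \mathcal R_4\ge\mathcal R_4-\sigma\mathcal R_3
 =\int_0^1S^2u^2\,u_\omega(u_\omega-\sigma)\,e(-N\alpha)\,d\alpha .
\]
We split the integral into three parts, using the set $E$ from \eqref{eq:E}.

By Lemmas~\ref{lem:sing} and~\ref{lem:mainterm}, the major arcs contribute at
least $2N(0.7346\lambda-o(1))$. By Lemma~\ref{lem:thin} and
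Theorem~\ref{thm:thin}, the set $E\cap\mi$ contributes $o(N)$ if $\eps$ is small
enough. The remaining part has modulus at most $0.2242\int_\mi|S|^2|u|^2$.

To bound the last integral, expand
$|u|^2=L^{-2}\sum_{v,v'}e((2^v-2^{v'})\alpha)$. By \eqref{eq:diag}, the terms
with $v=v'$ give at most $(\frac12+\eps+o(1))N\log2$. For $h=2^v-2^{v'}\ne0$,
subtracting \eqref{eq:maj2} from the bound supplied by \eqref{eq:sieve} shows
that
\[
 \int_\mi|S|^2e(h\alpha)\,d\alpha\le(2.3907+\eps+o(1))\,\Sg(h)N .
\]
Averaging with \eqref{eq:KP}, and taking $\eps$ small, we obtain
\[
 \frac1{2N}\int_\mi|S|^2|u|^2
 \le2.3907\cdot1.27926+\frac{\log2}4+2\eps+o(1)<3.2317 .
\]
Since $0.2242\cdot3.2317<0.7246$, we conclude that
\[
 \mathcal R_4\ge2N\,(0.7346\lambda-0.7246-o(1))\ge N/100 .
\]
Proper prime powers contribute $\lesssim N^{1/2}$ to $\mathcal R_4$. Hence
\eqref{eq:linnik} with $K=4$ has $\gg NL^4\LL^{-2}\gg N\LL^2$ solutions in
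primes.
\end{proof}

\section{Explicit Numerical Calculations}\label{sec:num}

It remains to prove Lemmas~\ref{lem:profile} and~\ref{lem:mainterm}. For
$0\le k\le\frac12$, put
\[
 R(k)=\sqrt{k+k^2/4},\qquad x(k)=R(k)+k/2,\qquad y(k)=R(k)-k/\sqrt2 .
\]
The function $x(k)$ increases from $0$ to $1$ and has the inverse
$k=x^2/(1+x)$.

\begin{lemma}\label{lem:calc}
The following statements hold.
\begin{enumerate}
\item If $k=k(z)\le\frac12$, then
$\sum_\pm|z-k/2\pm k/\sqrt2|\le2R(k)$.
\item The function $J(x)=\Psi(x^2/(1+x))$ satisfies $J''\ge0.9$ on $[0,1)$.
\item The function $y(k)$ is nonnegative and increasing, and $y(k)^2$ is concave.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The case $z=1$ is immediate. For $z=a+ib$ with $|z|<1$, equation
\eqref{eq:k} reads
\[
 (a-k/2)^2+\Bigl(1+\frac k{1-a}\Bigr)b^2=R^2 .
\]
This forces $a^2\le k(1+a)\le(1+a)/2$, so $a\ge-\frac12$. The coefficient of
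$b^2$ is therefore at least
$1+\frac23k\ge(1+k/4)/(1-k/4)$. The last quantity is the coefficient of $b^2$
for the ellipse with foci $k/2\pm k/\sqrt2$ and major semi-axis $R$.

(2) Use $\Psi'\ge1+\frac23k+\frac45k^2$ and $\Psi''\ge\frac23+\frac85k$,
together with $k'=x(2+x)/(1+x)^2$ and $k''=2/(1+x)^3$. This gives
\[
 (1+x)^5J''\ge2+4x+6x^2+\tfrac{20}3x^3+\tfrac{34}3x^4+\tfrac{106}{15}x^5 .
\]
With $x\le\frac14+x^2$ and $2x^3\le x^2+x^4$, we get
\[
 (1+x)^5(J''-0.9)\ge1.1-\tfrac12x-3x^2-\tfrac73x^3+\tfrac{41}6x^4
 \ge0.975-\tfrac{14}3x^2+\tfrac{17}3x^4 .
\]
As a quadratic in $x^2$, the right side has negative discriminant, so it is
positive.

(3) We have $R'=(1+k/2)/(2R)$, $R''=-1/(4R^3)$ and $\sqrt k\le R\le(1+k)/2$.
Thus $R'\ge\frac56$, and $y$ increases from $y(0)=0$. Moreover
$(kR)''\ge(\frac34+\frac k2)/R\ge\frac43$. Since $y^2=k+\frac34k^2-\sqrt2\,kR$,
we obtain $(y^2)''\le\frac32-\frac43\sqrt2<0$.
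\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Let $k_i=k(z_i)$, and let $2j\pi_i\in\{1,2\}$ be the number of windows
containing $i$. Then $\sum\pi_i=1$ and $\sum\pi_i\Psi(k_i)\le\Psi(k_*)$. In
particular all $k_i\le\frac12$, and $\sum\pi_ik_i\le k_*$ by convexity.

Put $\theta=j/B$. The overlap of the windows corresponds to
$|2t-1|\le2\theta-1$. The Cauchy--Schwarz inequality on each block gives
\begin{equation}\label{eq:rho}
 \sum_i\frac{\omega_i^2}{\pi_i}\le\frac1{\log^22}
 \Bigl(\theta\int_1^{2\theta}\frac{dt}{t^2}+2\theta\int_{2\theta}^2\frac{dt}{t^2}\Bigr)
 =\frac1{2\log^22}<1.02014^2,
\end{equation}
whatever the value of $\theta$.

At $k_*=0.2127$ we have $R(k_*)<0.4733$. Hence $x_*=x(k_*)<0.57965$ and
$y(k_*)<0.3229$. Also
\[
 J'(x_*)=\frac{\operatorname{artanh}\sqrt{2k_*}}{\sqrt{2k_*}}
 \Bigl(1-\frac1{(1+x_*)^2}\Bigr)<1.2\cdot0.6,
\]
so that $b=J'(x_*)/0.9<0.8$. Lemma~\ref{lem:calc}(2) implies
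$(x-x_*+b)^2\le b^2+(J(x)-I_*)/0.45$ on $[0,1]$. Therefore
$\sum\pi_i(x(k_i)-x_*+b)^2\le b^2$. Likewise, Lemma~\ref{lem:calc}(3) gives
$\sum\pi_iy(k_i)^2\le y(k_*)^2$.

Write $\bar R=\sum\omega_iR(k_i)$ and $\bar k=\sum\omega_ik_i$. The last two
bounds, \eqref{eq:rho} and the Cauchy--Schwarz inequality yield
\[
 \bar R+\bar k/2\le x_*+0.02014\,b<0.596,\qquad
 \bar R-\bar k/\sqrt2\le1.02014\,y(k_*)<0.33 .
\]
By Lemma~\ref{lem:calc}(1) and the triangle inequality,
$\sum_\pm|z-\bar k/2\pm\bar k/\sqrt2|\le2\bar R$. We compare this with
$D=\sum_\pm|z-\sigma/2\pm\sigma/\sqrt2|$.

If $\bar k\ge\sigma$, we first move the foci symmetrically towards each other,
which by convexity does not increase the sum of distances, and then translate
them. This gives $D\le2\bar R+\bar k-\sigma<0.972$. If $\bar k<\sigma$, we move
each focus directly and get $D\le2\bar R+\sqrt2(\sigma-\bar k)<0.972$.

Finally, write $z-\sigma/2=(\sigma/\sqrt2)\cosh\zeta$. Then
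$D=\sqrt2\,\sigma\cosh(\Re\zeta)$, and
\[
 |z(z-\sigma)|=\frac{\sigma^2}4|\cosh2\zeta|\le\frac{\sigma^2}4\cosh(2\Re\zeta)
 =\frac{D^2-\sigma^2}4<0.2241 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mainterm}]
Let $Q(z)=z^3(z-\sigma)$. The contribution of each $q$ is real.
Table~\ref{tab:q} lists four moduli, with their contributions to $A(1)$ and
$A(2)$ according to Lemma~\ref{lem:sing} and a lower bound for their
contribution to our sum.

\begin{table}[htbp]
\[
\begin{array}{ccccc}
 q&u_{a/q}&A(1)&A(2)&\text{lower bound}\\ \hline
 1&1&&&0.78\\
 3&-1/2&1/8&1/32&-0.0225\\
 7&(-1\pm i\sqrt7)/6&1/27&2/243&-0.0049\\
 15&(1\pm i\sqrt{15})/8&1/32&1/128&-0.0039\\ \hline
\end{array}
\]
\caption{Contributions of small moduli.}\label{tab:q}
\end{table}

For $q=3$ we use $Q(-\frac12)=0.09$ and $c_3(N)\ge-1$. For $q=7$ and $q=15$ we
have $|Q(u_{a/q})|<0.062$, and the residues $a$ form two orbits under doubling,
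on each of which $u_{a/q}$ is constant.

If $7\nmid N$, the sum of $e(-aN/7)$ over an orbit has modulus $\sqrt2$, and
$2\sqrt2\cdot0.062/36<0.0049$. If $7\mid N$, the contribution is
$\frac16\Re Q(u_{1/7})=\frac16(\frac8{1296}-\frac{20\sigma}{216})>-0.0024$.

If $15\nmid N$, the orbit sums have modulus at most $2$, and
$4\cdot0.062/64<0.0039$. If $15\mid N$, the contribution is positive, because
$\Re Q(u_{1/15})=\frac{17}{512}+\frac{11\sigma}{128}$.

By \eqref{eq:KP}, the moduli not in the table contribute less than $0.086$ to
$A(1)$ and less than $0.0082$ to $A(2)$. As $|Q(z)|\le|z|^4+\sigma|z|^3$, the
Cauchy--Schwarz inequality bounds their contribution to our sum in modulus by
\[
 0.0082+0.22\sqrt{0.086\cdot0.0082}<0.0141 .
\]
The sum is thus at least $0.78-0.0225-0.0049-0.0039-0.0141=0.7346$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Gal} P. X. Gallagher, \emph{Primes and powers of $2$}, Invent. Math.
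\textbf{29} (1975).

\bibitem{HB} D. R. Heath-Brown, \emph{Prime numbers in short intervals and a
generalized Vaughan identity}, Canad. J. Math. \textbf{34} (1982).

\bibitem{HP} D. R. Heath-Brown and J.-C. Puchta, \emph{Integers represented as a
sum of primes and powers of two}, Asian J. Math. \textbf{6} (2002).

\bibitem{JT} D. R. Johnston and T. Trudgian, \emph{An update on the
Linnik--Goldbach problem}, arXiv:2605.17825.

\bibitem{KP} A. Khalfalah and J. Pintz, \emph{On the representation of Goldbach
numbers by a bounded number of powers of two}, Elementare und analytische
Zahlentheorie, Franz Steiner Verlag, 2006.

\bibitem{KW} D. Krenn and S. Wagner, \emph{Compositions into powers of $b$:
asymptotic enumeration and parameters}, arXiv preprint, 2014.

\bibitem{LL} H. Li and Z. Liu, \emph{$6$ powers of $2$ in the Linnik--Goldbach
problem}, arXiv:2610.15784.

\bibitem{Lic} J. D. Lichtman, \emph{Primes in arithmetic progressions to large
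moduli, and Goldbach beyond the square-root barrier}, arXiv:2309.08522.

\bibitem{Lin} Yu. V. Linnik, \emph{Prime numbers and powers of two}, Trudy Mat.
Inst. Steklov. \textbf{38} (1951); \emph{Addition of prime numbers and powers of
one and the same number}, Mat. Sbornik \textbf{32} (1953).

\bibitem{Liu} B. Liu, \emph{On a complete written proof of the Generalized
Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.

\bibitem{Coll} \emph{Massively collaborative mathematics in the AI era: open
communities as a path to the frontier}, arXiv:2612.38135.

\bibitem{May} J. Maynard, \emph{Primes with restricted digits}, Invent. Math.
\textbf{217} (2019).

\bibitem{Mol1} G. Molteni, \emph{Cancellation in a short exponential sum},
J. Number Theory \textbf{130} (2010).

\bibitem{Mol2} G. Molteni, \emph{Representation of a $2$-power as sum of $k$
$2$-powers: the asymptotic behavior}, Int. J. Number Theory \textbf{8} (2012).

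\bibitem{PR} J. Pintz and I. Z. Ruzsa, \emph{On Linnik's approximation to
Goldbach's problem}, I, Acta Arith. \textbf{109} (2003); II, Acta Math. Hungar.
\textbf{161} (2020).

\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood method}, second
edition, Cambridge University Press, 1997.
\end{thebibliography}

\end{document}
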